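# A one-step proof of the limit theorem for the error of the Ninomiya–Victoir scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al Gerbi, Jourdain and Clément proved that the normalized error of the Ninomiya–Victoir scheme converges stably in law to the solution of an affine SDE whose source terms are the Lie brackets of the Brownian vector fields. We give a short proof. On the time grid, the triple (Brownian motion, solution, normalized error) is a Markov chain. A first-order Taylor expansion gives the mean and covariance of one step, and these determine the limit. The proof uses no auxiliary scheme, no previously known convergence rate, and no limit theorem for martingales or stochastic integrals. It also needs fewer derivatives.

## 1. Introduction

### The scheme

Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\mathcal F,\mathbb P)$. Let $X$ be the $\mathbb R^n$-valued solution of
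$$dX_t=b(X_t)\,dt+\sum_{j=1}^d\sigma^j(X_t)\,dW^j_t,\qquad X_0=x_0,\quad t\in[0,T].$$
Write $\partial\psi$ for the Jacobian matrix of a vector field $\psi$, and $\exp(r\psi)$ for its flow. Put
$$\sigma^0=b-\tfrac12\sum_{j=1}^d\partial\sigma^j\sigma^j,\qquad [\sigma^j,\sigma^m]=\partial\sigma^m\sigma^j-\partial\sigma^j\sigma^m .$$
Our only assumption on the coefficients is the following.

**(H)** The fields $\sigma^0$, $\sigma^j$ and $\partial\sigma^j\sigma^j$ $(1\le j\le d)$ are $C^1$ with bounded first derivatives.

Let $h=T/N$ and $t_k=kh$. The scheme $Y=Y^N$ starts at $x_0$. Its step on $[t_k,t_{k+1}]$ consists of $d+2$ *stages*, labelled $0,\dots,d+1$ and run in some order $\eta_{k+1}$. Stage $j$ is the path
$$Y^j_t=\begin{cases}\exp\big((W^j_t-W^j_{t_k})\sigma^j\big)y_j,&1\le j\le d,\\[2pt] \exp\big(\tfrac12(t-t_k)\sigma^0\big)y_j,&j\in\{0,d+1\},\end{cases}\qquad t\in[t_k,t_{k+1}].$$
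For the first stage, $y_j=Y_{t_k}$. For every other stage, $y_j$ is the value of the preceding stage at time $t_{k+1}$. Set
$$Y_t=Y_{t_k}+\sum_{j=0}^{d+1}(Y^j_t-y_j),\qquad t\in[t_k,t_{k+1}].$$
At $t=t_{k+1}$ the sum telescopes, so $Y_{t_{k+1}}$ is the image of $Y_{t_k}$ under the composition of the $d+2$ flows. In the scheme of Ninomiya and Victoir [10], the orders $\eta_k$ are independent, and each is increasing or decreasing with probability $1/2$.

We now write the stages in Itô form, following [1]. Put
$$f_j=\tfrac12\partial\sigma^j\sigma^j,\quad g_j=\sigma^j\quad(1\le j\le d),\qquad f_0=f_{d+1}=\tfrac12\sigma^0,\quad g_0=g_{d+1}=0,$$
and $W^0=W^{d+1}=0$. Then $\sum_jf_j=b$, and Itô's formula gives
$$dY^j_t=f_j(Y^j_t)\,dt+g_j(Y^j_t)\,dW^j_t,\qquad dY_t=\sum_{j=0}^{d+1}dY^j_t. \tag{1}$$
Thus $Y$ is exactly the interpolated scheme $X^{NV,\eta}$ of [2, (3.4)].

In (1) and below, integrals against $W^j$ are taken in the filtration generated by $\eta$, the past of $W^j$, and the *whole* paths of the other coordinates of $W$. In this filtration $W^j$ is a Brownian motion and $y_j$ is known at time $t_k$. For continuous integrands adapted to $W$ the integral is the usual one, since it is the limit of the same Riemann sums.

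### The theorem

Let $B=(B^{jm})_{1\le m<j\le d}$ be a standard Brownian motion on an auxiliary probability space. On the product space, let $V$ be the unique solution of
$$V_t=\sqrt{\frac T2}\sum_{m<j}\int_0^t[\sigma^j,\sigma^m](X_s)\,dB^{jm}_s+\int_0^t\partial b(X_s)V_s\,ds+\sum_{j=1}^d\int_0^t\partial\sigma^j(X_s)V_s\,dW^j_s .$$

**Theorem.** *Assume (H), and let $\eta=(\eta_k)_{k\ge1}$ be any sequence of orders independent of $W$. Then $V^N=\sqrt N\,(X-Y^N)$ converges stably in law to $V$ in $C([0,T],\mathbb R^n)$. That is,*
$$\mathbb E[F(V^N)\,\Xi]\longrightarrow\mathbb E[F(V)\,\Xi] \tag{2}$$
*for every bounded continuous $F$ and every bounded random variable $\Xi$ on $\Omega$. Moreover, $\sup_N\mathbb E\sup_{t\le T}|V^N_t|^p<\infty$ for every $p\ge1$.*

### Previous work

The theorem is due to Al Gerbi, Jourdain and Clément [2, Theorem 3.2], for the Ninomiya–Victoir choice of $\eta$. Its analogue for the Euler scheme is due to Kurtz and Protter [8]. In addition to (H), the theorem in [2] assumes that:

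- $\sigma^0$ and the fields $\partial\sigma^j\sigma^j$ are $C^2$ with polynomially growing second derivatives;
- $\sigma^1,\dots,\sigma^d$ are $C^2$ with bounded second derivatives;
- all the mixed fields $\partial\sigma^j\sigma^m$ are Lipschitz.

The obstacle addressed in [2] is that $Y$ is not adapted between grid times. The proof there introduces two auxiliary Milstein-type processes. It compares them with each other and with $Y$, to strong orders $1-\epsilon$ and $1$, and it relies on the strong rate $1/2$ and further estimates from [1]. It then decomposes the error of the adapted auxiliary process and computes the limits of the quadratic covariations. Finally it applies Jacod's stable limit theorem [5] and the convergence theorems for stochastic integrals and SDEs in Jacod and Protter [6].

I know of no other proof. The survey [3] quotes the result from [2]. Recent work on other schemes [7] also constructs an auxiliary method and then applies a stable limit theorem.

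### What is new

The contribution is the proof. All the work specific to the scheme is one lemma about a single step (Section 2). That lemma compares the solution directly with each stage, so the vector fields are expanded only to first order. The passage from one step to the limit is the classical argument of Stroock and Varadhan [12, §11.2], which we write out in full (Section 3). Since we condition only at grid times, the lack of adaptedness causes no difficulty.

As by-products, the three extra assumptions above disappear, the orders are arbitrary, and the strong rate $1/2$ is a conclusion rather than an input. The separate order-one estimate of [2] for commuting fields is not considered here.

### Tools

Besides Itô's formula and Gronwall's lemma, we use three textbook facts. Throughout, $\|\cdot\|_p$ is the $L^p(\mathbb P)$ norm and $2\le p<\infty$.

**(T1) Burkholder inequalities.** For Itô integrals and for martingale differences $d_i$,
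$$\Big\|\int_s^tH_r\,dW^j_r\Big\|_p\le C_p\sqrt{t-s}\,\sup_r\|H_r\|_p,\qquad \Big\|\sum_id_i\Big\|_p^2\le C_p\sum_i\|d_i\|_p^2 .$$
With Gronwall's lemma, the first gives the usual bound $\|\zeta_s-\zeta_0\|_p\le C_p(1+\|\zeta_0\|_p)\sqrt s$, $s\le T$, for a solution $\zeta$ of an Itô equation with Lipschitz coefficients.

**(T2) Kolmogorov's criterion** [11, Chapters I and XIII]. Let $Z^N$ be continuous processes on $[0,T]$ with a common deterministic starting point. Suppose that $\|Z^N_t-Z^N_s\|_p\le C|t-s|^{1/2}$ for some $p>2$ and all $N,s,t$. Then their laws are tight, and $\sup_t|Z^N_t|$ is bounded in $L^p$.

**(T3) Martingale characterization of an SDE** (Stroock–Varadhan and Yamada–Watanabe; see [4, §5.3]). Consider an SDE with continuous coefficients and generator $L$, for which pathwise uniqueness holds. Let $Q$ be a law on continuous paths $\omega$ starting at $z_0$. Suppose that for every $\varphi\in C_c^\infty$,
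$$M^\varphi_t(\omega)=\varphi(\omega_t)-\int_0^tL\varphi(\omega_r)\,dr$$
is a $Q$-martingale. Then $Q$ is the law of the solution started at $z_0$.

## 2. One step

Put $\varepsilon=\sqrt h$. We normalize the error as $U=(X-Y)/\varepsilon$, so that $V^N=\sqrt T\,U$.

The expected limit of $(W,X,U)$ is $Z^\infty=(W,X,V/\sqrt T)$. It solves
$$dZ^\infty=\beta(Z^\infty)\,dt+\sum_{j=1}^d\Sigma_j(Z^\infty)\,dW^j+\sum_{m<j}\Sigma_{jm}(Z^\infty)\,dB^{jm}, \tag{3}$$
where, for $z=(w,x,u)\in\mathbb R^d\times\mathbb R^n\times\mathbb R^n$, the coefficients are the column vectors
$$\beta(z)=\begin{pmatrix}0\\ b(x)\\ \partial b(x)u\end{pmatrix},\qquad \Sigma_j(z)=\begin{pmatrix}e_j\\ \sigma^j(x)\\ \partial\sigma^j(x)u\end{pmatrix},\qquad \Sigma_{jm}(z)=\frac1{\sqrt2}\begin{pmatrix}0\\ 0\\ {[\sigma^j,\sigma^m](x)}\end{pmatrix}.$$
Here $(e_j)$ is the standard basis of $\mathbb R^d$. These coefficients are continuous and have linear growth. The generator of (3) is
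$$L\varphi=\beta\cdot\nabla\varphi+\tfrac12\operatorname{tr}(a\nabla^2\varphi),\qquad a=\sum_j\Sigma_j\Sigma_j^{\top}+\sum_{m<j}\Sigma_{jm}\Sigma_{jm}^{\top}.$$

In this section we run a single step, on $[0,h]$, from an arbitrary point $z=(w,x,u)$. Thus $X_0=x$ and $Y_0=x-\varepsilon u$, and we put
$$Z_t=(w+W_t,\;X_t,\;U_t),\qquad \Delta=Z_h-z .$$
The order of the stages is fixed, and $m\prec j$ means that stage $m$ comes before stage $j$. For a random or deterministic quantity $R$ we write:

- $R=O(\varepsilon^\alpha)$ if $\|R\|_p\le C_p(1+|z|)\varepsilon^\alpha$ for every $p$, all $z$ and all $h\le T$;
- $R=o(\varepsilon^\alpha)$ if $\varepsilon^{-\alpha}\|R\|_p\to0$ as $h\to0$ for every $p$, uniformly for $z$ in bounded sets.

All estimates are uniform in the time variables in $[0,h]$ and in the order of the stages.

**Lemma.** *For $s,t\in[0,h]$,*
$$\|Z_t-Z_s\|_p\le C_p(1+|z|)|t-s|^{1/2},\qquad |\mathbb E\Delta|\le C(1+|z|)h. \tag{4}$$
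*Moreover,*
$$\mathbb E\Delta=h\beta(z)+o(h),\qquad \mathbb E[\Delta\Delta^\top]=h\,a(z)+o(h). \tag{5}$$

**Proof.** *Comparison with each stage.* Apply the last bound of (T1) to $X$, and then to the stage equations (1) in their order. Since $Y_0-x=O(\varepsilon)$, this gives $X_s-x=O(\varepsilon)$ and $Y^j_s-x=O(\varepsilon)$. Freezing the Lipschitz diffusion coefficients at $x$ therefore costs $O(h)$. The drift terms are also $O(h)$, so
$$X_s-x=\sum_mg_m(x)W^m_s+O(h),\qquad Y^j_s-y_j=g_j(x)W^j_s+O(h). \tag{6}$$
By construction, $y_j=x-\varepsilon u+\sum_{m\prec j}(Y^m_h-y_m)$. Hence
$$\frac{X_s-Y^j_s}{\varepsilon}=u+\xi^j_s+O(\varepsilon),\qquad \xi^j_s=\frac1\varepsilon\Big(\sum_{m\prec j}g_m(x)(W^m_s-W^m_h)+\sum_{m\succ j}g_m(x)W^m_s\Big). \tag{7}$$
Note that $\xi^j_s$ is centred, is $O(1)$, and does not involve $W^j$.

*Linearization.* Let $\psi$ be a $C^1$ field with bounded derivative, and put $D^j_s\psi=\big(\psi(X_s)-\psi(Y^j_s)\big)/\varepsilon$. Then $D^j_s\psi=J\,(X_s-Y^j_s)/\varepsilon$, where $J$ is the average of $\partial\psi$ over the segment from $Y^j_s$ to $X_s$. Both endpoints are $x+O(\varepsilon)$, and $\partial\psi$ is bounded and locally uniformly continuous, so $J=\partial\psi(x)+o(1)$. By (7) and the Cauchy–Schwarz inequality,
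$$D^j_s\psi=O(1),\qquad D^j_s\psi=\partial\psi(x)(u+\xi^j_s)+o(1). \tag{8}$$

*Bounds and mean.* Subtract (1) from the equation for $X$, using $b=\sum_jf_j$:
$$U_t-u=\sum_{j=0}^{d+1}\int_0^tD^j_sf_j\,ds+\sum_{j=1}^d\int_0^tD^j_s\sigma^j\,dW^j_s. \tag{9}$$
All the integrands in (9), and in the equation for $X$, are $O(1)$. Each stochastic integral is centred and satisfies (T1) in its own filtration. This proves (4).

Since $\mathbb E\xi^j_s=0$, equations (8) and (9) give
$$\mathbb E[U_h-u]=h\sum_j\partial f_j(x)u+o(h)=h\,\partial b(x)u+o(h).$$
Also $\mathbb E[X_h-x]=\int_0^h\mathbb E\,b(X_s)\,ds=h\,b(x)+o(h)$. This proves the first half of (5).

*Covariance.* From now on the indices lie in $\{1,\dots,d\}$. By (8), (9) and (T1),
$$U_h-u=\sum_j\partial\sigma^j(x)\Big(uW^j_h+\int_0^h\xi^j_s\,dW^j_s\Big)+o(\varepsilon).$$
For $m\ne j$ put $I^{jm}=\varepsilon^{-1}\int_0^hW^j_s\,dW^m_s$. Integration by parts gives
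$$\int_0^h(W^m_s-W^m_h)\,dW^j_s=\int_0^hW^m_s\,dW^j_s-W^m_hW^j_h=-\varepsilon I^{jm}.$$
Therefore
$$\sum_j\partial\sigma^j(x)\int_0^h\xi^j_s\,dW^j_s=-\sum_{m\prec j}\partial\sigma^j\sigma^m(x)\,I^{jm}+\sum_{m\succ j}\partial\sigma^j\sigma^m(x)\,I^{mj}=\sum_{m\prec j}[\sigma^j,\sigma^m](x)\,I^{jm}.$$
The last three sums run over pairs $(j,m)$, and the last equality exchanges the names $j$ and $m$ in the sum over $m\succ j$. Together with (6), this yields
$$\Delta=\sum_j\Sigma_j(z)\,W^j_h+\sum_{m\prec j}\Sigma_{jm}(z)\,\sqrt2\,I^{jm}+o(\varepsilon).$$
By the Itô isometry,
$$\mathbb E[I^{jm}W^l_h]=\frac{\delta_{ml}}\varepsilon\int_0^h\mathbb E W^j_s\,ds=0,\qquad \mathbb E[I^{jm}I^{j'm'}]=\frac{\delta_{mm'}}h\int_0^h\mathbb E[W^j_sW^{j'}_s]\,ds=\delta_{jj'}\delta_{mm'}\frac h2 .$$
So the variables $W^j_h$ and $\sqrt2\,I^{jm}$ are orthogonal, and each has second moment $h$. Since $\Sigma_{mj}=-\Sigma_{jm}$, the sum $\sum_{m\prec j}\Sigma_{jm}\Sigma_{jm}^\top$ does not depend on the order. Hence $\mathbb E[\Delta\Delta^\top]=h\,a(z)+o(h)$. ∎

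As in Milstein's convergence theorem (see [9, Chapter 1]), the mean of a step is needed to a higher order than the step itself. Here the extra accuracy comes from $\mathbb E\xi^j_s=0$.

## 3. Proof of the theorem

Until Step 3, the sequence $\eta$ is deterministic. Let $(\mathcal F_t)$ be the natural filtration of $W$, and put
$$Z^N=\big(W,\;X,\;(X-Y^N)/\varepsilon\big),\qquad z_k=Z^N_{t_k},\qquad \Delta_k=z_{k+1}-z_k .$$
In particular $z_0=(0,x_0,0)$.

By construction, the path of $Z^N$ on $[0,t_k]$ is $\mathcal F_{t_k}$-measurable. Its path on $[t_k,t_{k+1}]$ is determined by $z_k$ and the increments of $W$ on that interval. Given $\mathcal F_{t_k}$, it therefore has the law of the process in the Lemma, with $z=z_k$.

**Step 1: tightness.** By (4) and induction, each $z_k$ is in every $L^p$. Split $\Delta_i$ into $\mathbb E[\Delta_i\mid\mathcal F_{t_i}]$ and a martingale difference. For $k<l$, (T1), (4) and the Cauchy–Schwarz inequality give
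$$\|z_l-z_k\|_p^2\le2\Big(\sum_{i=k}^{l-1}\big\|\mathbb E[\Delta_i\mid\mathcal F_{t_i}]\big\|_p\Big)^2+C\sum_{i=k}^{l-1}\|\Delta_i\|_p^2\le Ch\sum_{i=k}^{l-1}\big(1+\|z_i\|_p^2\big).$$
Taking $k=0$, the discrete Gronwall lemma gives $\sup_{N,l}\|z_l\|_p<\infty$. The same display then shows that
$$\|Z^N_t-Z^N_s\|_p\le C_p|t-s|^{1/2} \tag{10}$$
when $s$ and $t$ are grid times. By (4), this bound also holds when $s$ and $t$ lie in the same step. Cutting $[s,t]$ into at most three pieces gives it for all $s,t$. Now (T2) shows that $(Z^N)$ is tight, and it proves the moment bound in the theorem.

**Step 2: the limit.** Fix $\varphi\in C^\infty_c(\mathbb R^{d+2n})$. In the setting of the Lemma, let
$$r_h(z)=\max_{\text{orders}}\big|h^{-1}\mathbb E[\varphi(z+\Delta)-\varphi(z)]-L\varphi(z)\big| .$$
By Taylor's formula, the quantity under the maximum is at most
$$C\Big(\big|h^{-1}\mathbb E\Delta-\beta(z)\big|+\big|h^{-1}\mathbb E[\Delta\Delta^\top]-a(z)\big|+h^{-1}\mathbb E|\Delta|^3\Big).$$
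The Lemma therefore shows that $r_h\to0$ uniformly on bounded sets and that $r_h(z)\le C(1+|z|)^3$. For every $K>0$,
$$\mathbb E\,r_h(z_k)\le\sup_{|z|\le K}r_h(z)+CK^{-1}\,\mathbb E(1+|z_k|)^4 .$$
By Step 1, it follows that $\max_k\mathbb E\,r_h(z_k)\to0$ as $N\to\infty$.

Fix $s<t$ and a bounded continuous function $G$ of the path on $[0,s]$. Round $s$ and $t$ *up* to grid times $s'$ and $t'$. Then $G(Z^N)$ is $\mathcal F_{s'}$-measurable. Conditioning at each grid time in $[s',t')$ gives
$$\Big|\mathbb E\Big[G(Z^N)\Big(\varphi(Z^N_{t'})-\varphi(Z^N_{s'})-h\sum_{s'\le t_k<t'}L\varphi(z_k)\Big)\Big]\Big|\le T\|G\|_\infty\max_k\mathbb E\,r_h(z_k)\longrightarrow0 .$$
The functions $\varphi$ and $L\varphi$ are bounded and uniformly continuous. By (10), the expression in large parentheses differs from $(M^\varphi_t-M^\varphi_s)(Z^N)$ by a quantity that tends to $0$ in $L^1$.

The functional $G\,(M^\varphi_t-M^\varphi_s)$ is bounded and continuous on path space. It therefore has mean zero under every subsequential limit $Q$ of the laws of $Z^N$. In other words, each $M^\varphi$ is a $Q$-martingale.

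Pathwise uniqueness holds for (3). Indeed, its first component is the driving motion, and its second solves a Lipschitz SDE. Once these are fixed, the difference of two third components starts at $0$ and solves a homogeneous linear SDE with bounded coefficients, so it vanishes. By (T3), every such $Q$ is the law of $Z^\infty$. With tightness, this proves that
$$(W,V^N)\longrightarrow(W,V)\quad\text{in law.} \tag{11}$$

**Step 3: stable convergence and random orders.** Fix a bounded continuous $F$. For every deterministic $\eta$, (11) gives
$$\mathbb E[F(V^N)H(W)]\longrightarrow\mathbb E[F(V)H(W)] \tag{12}$$
for all bounded continuous $H$. Such functions are dense in $L^1$ of Wiener measure, and $F$ is bounded. So (12) holds for all bounded Borel $H$.

Now let $\eta$ be random and independent of $W$, and let $\Xi$ be a bounded random variable on $\Omega$. The process $V^N$ is a function of $(\eta,W)$. The process $V$ is a function of $(W,B)$, and $B$ is independent of $\mathcal F$. Hence neither side of (2) changes if we replace $\Xi$ by $\mathbb E[\Xi\mid\eta,W]=H(\eta,W)$, where $H$ is bounded and measurable. Apply (12) to $H(\eta,\cdot)$ for each fixed value of $\eta$, and integrate over the law of $\eta$. Fubini's theorem and dominated convergence give (2). ∎
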